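\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\noindent}

\title{\bf BFV-complex and the Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"atz's theorem that the BFV-complex and the
strong homotopy Lie algebroid of a coisotropic submanifold of a Poisson
manifold are $L_\infty$ quasi-isomorphic. The quasi-isomorphism is given by
one formula: it sends a deformation of the BFV-charge to the Legendre
transform of the deformed charge. It is the same for all Poisson structures,
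BFV-brackets and charges on a given vector bundle, and the morphism
identities follow from the chain rule.

As a consequence we also recover the sharper statement that homotopy transfer
of the BFV-complex along the Koszul contraction gives exactly the strong
homotopy Lie algebroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A coisotropic submanifold $S$ of a Poisson manifold has two homological
models, both of which govern its formal deformations. One is the BFV-complex.
This differential graded Poisson algebra comes from the theory of constrained
systems (\cite{BF}, \cite{BV}); its homological construction is due to
Stasheff (\cite{Stasheff}) and its global form to Bordemann and Herbig
(\cite{Bordemann}, \cite{Herbig}). The other is the strong homotopy Lie
algebroid, an $L_\infty$-algebra found by Oh and Park in the symplectic case
(\cite{OhPark}) and by Cattaneo and Felder in the Poisson case (\cite{CF}).

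Sch\"atz proved that the two models are $L_\infty$ quasi-isomorphic
(\cite[Theorem 5]{Schaetz}). His proof transfers the BFV-structure along a
contraction, determines which trees contribute, shows that the transferred
brackets are multiderivations, and reduces the comparison to local generators.
It ends with a long coordinate calculation, not displayed in \cite{Schaetz},
in which the Christoffel symbols of an auxiliary connection cancel. The
extension to Jacobi manifolds (\cite[Theorem 5.6]{LTV},
\cite[Theorem 6.17]{Tortorella}) follows the same plan, and we know of no
proof along different lines.

Here we prove the theorem by writing down a morphism in the opposite
direction, see Theorem \ref{thm:main} in subsection \ref{s:main}. Let $x$ be
coordinates on $S$, let $y$ be normal coordinates, $c$ the ghosts and $b$ the
ghost momenta, and let $\Omega$ be the BFV-charge. Elements of the strong
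homotopy Lie algebroid are functions of $x$ and of odd variables $\eta$ dual
to $y$. The morphism is
\begin{equation}\label{eq:intro}
F(\beta)(x,\eta)=\underset{y,\,c}{\operatorname{crit}}\;
\Bigl((\Omega+\beta)(x,y,c,0)-y^j\eta_j\Bigr),
\end{equation}
where ``crit'' stands for the critical value. The reason it works is simple.
At the critical point the ghost derivatives of $\Omega+\beta$ vanish, so every
term of $[\Omega+\beta,\Omega+\beta]$ that involves the bracket of a ghost
drops out. Only the original Poisson bivector field survives, and it appears
in the form that generates the derived brackets. The proof uses no trees, no
connection and no homotopy transfer. The identification of the transferred
structure, on which the earlier proof rests, becomes a short consequence
(Proposition \ref{prop:transfer}).

The mechanism behind \eqref{eq:intro} is due to Voronov (\cite{VoronovNL}).
He defined nonlinear pullbacks of functions as critical values, showed that
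their derivatives are ordinary pullbacks, and used them to produce
$L_\infty$-morphisms between homotopy Poisson algebras. The map $F$ is a
graded example of such a pullback, and Steps 1 and 2 of our proof are his
arguments in this special case. A Legendre transformation of shifted cotangent
bundles also underlies the construction in \cite{CF}. What we add is the
observation that the particular pullback \eqref{eq:intro} relates every
BFV-complex to the strong homotopy Lie algebroid. The proof does not use any
result of \cite{Schaetz} or \cite{VoronovNL}.

Section \ref{s:pre} fixes conventions. Section \ref{s:BFV} recalls the
BFV-complex and its Koszul part. Section \ref{s:connection} contains the
theorem, its proof and the application to homotopy transfer. In section
\ref{s:def} we explain the meaning of $F$ for deformations of $S$. The
Appendix proves a standard lemma on generating series.

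\section{Preliminaries}\label{s:pre}

\subsection{$L_\infty$-algebras and generating Series}\label{s:infty}

Vector spaces are real and $\mathbb Z$-graded. An
\textsf{$L_\infty$-structure} on $V$ is a family of maps
$m^k\colon S^k(V[1])\to V[1]$, $k\ge1$, of degree $1$ whose associated
coderivation of $S(V[1])$ squares to zero. An \textsf{$L_\infty$-morphism}
$F\colon V\leadsto W$ is a family of maps $F^k\colon S^k(V[1])\to W[1]$,
$k\geq 1$, of degree $0$ whose associated coalgebra map intertwines the
coderivations. Its linear part $F^1$ is a chain map, and $F$ is a
\textsf{quasi-isomorphism} if $F^1$ is one. For a differential graded Lie
algebra one takes $m^1=D$, $m^2(f,g)=(-1)^{|f|-1}[f,g]$ and $m^k=0$ for $k>2$.

We handle all arities at once by the usual device of nilpotent parameters
(see \cite[Section 4]{Kontsevich}). A \textsf{test algebra} is a finite
dimensional graded commutative algebra $R=\mathbb R\oplus\m$ in which $\m$ is
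a nilpotent graded ideal. A \textsf{point} of $V$ over $R$ is an element of
$(\m\otimes V)^1$, where the superscript is the total degree. We regard it as
an element of degree $0$ of $\m\otimes V[1]$. All operations are extended over
$R$ by the Koszul sign rule. The \textsf{generating series} of a family
$(f^k)_{k\geq1}$ is the finite sum
\[
f(v)=\sum_{k\ge1}\frac1{k!}f^k(v,\dots,v).
\]
The generating series of an $L_\infty$-structure on $V$ is denoted by $Q_V$.
For a differential graded Lie algebra it is $Q_V(v)=Dv+\frac12[v,v]$.
Throughout, $\eps$ is an additional parameter of degree $-1$. Thus $\eps^2=0$,
and $R[\eps]$ is again a test algebra.

\begin{Lemma}\label{l:points}
\begin{enumerate}
\item Every map $(\m\otimes V)^1\to(\m\otimes W)^{1+d}$ that is natural in $R$
is the generating series of a unique family $f^k\colon S^k(V[1])\to W[1]$ of
degree $d$.
\item A family $F$ of degree $0$ between $L_\infty$-algebras $V$ and $W$ is an
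$L_\infty$-morphism if and only if all points $v$ satisfy
\begin{equation}\label{eq:morphism}
F\bigl(v+\eps Q_V(v)\bigr)=F(v)+\eps Q_W\bigl(F(v)\bigr).
\end{equation}
\end{enumerate}
\end{Lemma}

This is well known; a proof is included in the Appendix.

\subsection{Poisson Geometry}\label{s:Poisson}

Both models are defined after a tubular neighbourhood of $S$ has been chosen.
Hence we fix a vector bundle $E\to S$ of finite rank and a Poisson bivector
field $\Pi$ on its total space for which the zero section $S$ is coisotropic.

A \textsf{chart} consists of local coordinates $x^a$ on $S$ and linear fibre
coordinates $y^j$ on $E$. We write $z^\rho$ for the combined coordinates
$(x^a,y^j)$ and $\Pi^{\rho\sigma}$ for the Poisson bracket of $z^\rho$ and
$z^\sigma$. Multivector fields are functions of $z$ and of the variables
$\theta_\rho=\partial/\partial z^\rho$ of degree $1$, which we split as
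$\theta=(\xi_a,\eta_j)$. In this notation
\[
\Pi=\Pi(x,y;\xi,\eta)=\tfrac12\,\Pi^{\rho\sigma}(x,y)\,\theta_\rho\theta_\sigma ,
\]
and the Schouten-Nijenhuis bracket is normalized by
$[\theta_\rho,z^\sigma]_{SN}=\delta_\rho^\sigma$. Repeated indices are summed
and all partial derivatives act from the left. A smooth function is evaluated
at a nilpotent value of $y$ by means of its Taylor series at $y=0$, which
terminates.

We set $A:=\Gamma(\bigwedge E)$. Its elements are identified with the vertical
multivector fields that are constant along the fibres, i.e.\ locally with the
functions of $x$ and $\eta$.

\section{The BFV-complex}\label{s:BFV}

\subsection{Bracket and Charge}

Let $\mathcal E\to E$ be the pull back of $E\to S$ to its own total space, and
put
\[
B:=\Gamma\bigl(\textstyle\bigwedge\mathcal E\otimes\bigwedge\mathcal E^*\bigr).
\]
In a chart, elements of $B$ are functions $f(x,y,c,b)$. The \textsf{ghosts}
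$c_j$ have degree $1$ and form the frame of $\mathcal E$ corresponding to
$\eta_j$. The \textsf{ghost momenta} $b^j$ have degree $-1$ and form the dual
frame. The polynomial degree in $c$ is the \textsf{ghost degree}; it is
bounded by the rank of $E$. Let $I\subset B$ be the ideal generated by the
ghost momenta. The symbol $\equiv$ means equality modulo $I$.

\begin{Definition}\label{def:BFV}
A \textsf{BFV-complex} for $(E,\Pi)$ consists of a graded Poisson bracket
$[-,-]$ of degree $0$ on $B$ and an element $\Omega\in B$ of degree $1$ such
that
\begin{equation}\label{eq:BFV}
[z^\rho,z^\sigma]\equiv\Pi^{\rho\sigma},\qquad
[c_j,b^l]\equiv\delta_j^l,\qquad
\Omega\equiv y^jc_j,\qquad [\Omega,\Omega]=0 .
\end{equation}
Its differential is $D:=[\Omega,-]$.
\end{Definition}

These are the properties required of the bracket and the charge in
\cite[Corollary 2 and Proposition 2]{Schaetz}, so the definition includes all
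BFV-complexes considered there. The bracket is usually built from a connection
(\cite{Rothstein}, \cite{Herbig}), but we need nothing beyond \eqref{eq:BFV}.

Every element of negative degree lies in $I$. In particular
\begin{equation}\label{eq:negative}
[z^\rho,b^j]\equiv0\quad\text{and}\quad[b^j,b^l]\equiv0 .
\end{equation}
The left and right derivatives of an element $f$ of odd total degree agree.
For such $f$ the Leibniz rule therefore reads
\begin{equation}\label{eq:Leibniz}
[f,g]=\sum_{u,v}(\partial_uf)\,[u,v]\,(\partial_vg),
\end{equation}
where $u$ and $v$ run through all the coordinates $z,c,b$. Finally, since
$[\Omega,\Omega]=0$, the generating series of $B$ is
\[
Q_B(\beta)=\tfrac12[\Omega+\beta,\Omega+\beta].
\]

\subsection{The Koszul Differential}\label{s:Koszul}

Define $i^*\colon B\to A$ by $i^*f:=f(x,0,\eta,0)$, and let $K\supset I$ be
its kernel. The operators
\[
\delta:=y^j\partial_{b^j},\qquad \kappa:=b^j\partial_{y^j},\qquad
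N:=\delta\kappa+\kappa\delta=y^j\partial_{y^j}+b^j\partial_{b^j}
\]
are independent of the chart, because $y$ and $b$ transform by the same
matrix, which depends on $x$ only. All three preserve the ghost degree and
take values in $K$. The following facts are standard, compare \cite{Stasheff}
and \cite[subsection 3.3]{Schaetz}.

\begin{Lemma}\label{l:Koszul}
The operator $N$ is bijective on $K$, and $D':=D-\delta$ strictly raises the
ghost degree.
\end{Lemma}

\begin{proof}
For $f\in K$ put $f_t:=f(x,ty,c,tb)$. Then $f_0=0$, so $f_t/t$ is smooth in
$t$, and $Nf_t=(Nf)_t=t\,\partial_tf_t$. Hence
$f\mapsto\int_0^1f_t\,dt/t$ is inverse to $N$ on $K$.

Since $D'$ is a derivation, it suffices to test it on generators. It sends
functions on $E$ to total degree $1$ and ghosts to total degree $2$, hence to
ghost degree at least $1$ and $2$ respectively. By \eqref{eq:BFV},
\eqref{eq:negative} and \eqref{eq:Leibniz} we have
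$Db^l\equiv(\partial_{c_j}\Omega)[c_j,b^l]\equiv y^l=\delta b^l$. So $D'b^l$
lies in $I$ and has total degree $0$, which forces ghost degree at least $1$.
\end{proof}

\section{Comparison with the strong homotopy Lie Algebroid}\label{s:connection}

\subsection{The derived Brackets}

Let $pr$ be the projection from multivector fields on $E$ to $A$ that sets
$y=0$ and $\xi=0$. The submanifold $S$ is coisotropic precisely when
$pr(\Pi)=0$.

\begin{Definition}\label{def:shLA}
The \textsf{strong homotopy Lie algebroid} of $S$ is $A$ with the
$L_\infty$-structure
\[
m^k(a_1,\dots,a_k):=pr\,[\dots[[\Pi,a_1]_{SN},a_2]_{SN},\dots,a_k]_{SN}.
\]
\end{Definition}

These are higher derived brackets in the sense of \cite{VoronovDB}, see
\cite{CF}. Their generating series is a translate of $\Pi$. For sections of
$E$ this description can be found in \cite{SZ}.

\begin{Lemma}\label{l:QA}
For every point $\alpha$ of $A$ one has, in any chart,
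\[
Q_A(\alpha)=\Pi(x,-\partial_\eta\alpha;\,\partial_x\alpha,\eta).
\]
\end{Lemma}

\begin{proof}
By definition $Q_A(\alpha)=pr(e^X\Pi)$ with $X:=[-,\alpha]_{SN}$. This is a
nilpotent derivation of degree $0$. It annihilates $x$ and $\eta$, while
$X(y^j)=-\partial_{\eta_j}\alpha$ and $X(\xi_a)=\partial_{x^a}\alpha$ are
independent of $y$ and $\xi$. By Taylor's formula $e^X$ is the substitution
$y\mapsto y-\partial_\eta\alpha$, $\xi\mapsto\xi+\partial_x\alpha$. Now set
$y=0$ and $\xi=0$.
\end{proof}

\subsection{The Quasi-Isomorphism}\label{s:main}

\begin{Theorem}\label{thm:main}
Let $E\to S$ be a vector bundle of finite rank, and let $\Pi$ be a Poisson
structure on $E$ for which $S$ is coisotropic. For every BFV-complex
$(B,D,[-,-])$ of $(E,\Pi)$, formula \eqref{eq:intro} defines an $L_\infty$
quasi-isomorphism
\[
F\colon B\leadsto A
\]
to the strong homotopy Lie algebroid of $S$. The maps $F^k$ depend only on the
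vector bundle $E\to S$, and $F^1=i^*$.
\end{Theorem}

An $L_\infty$ quasi-isomorphism induces a bijection between the sets of gauge
classes of Maurer-Cartan elements over every local Artin algebra
(\cite[Section 4]{Kontsevich}). Hence, as in \cite{Schaetz}:

\begin{Corollary}
The BFV-complex and the strong homotopy Lie algebroid of $S$ define equivalent
formal deformation problems.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta$ be a point of $B$ over $R$, and put $\Theta:=\Omega+\beta$.

\step{Step 1) the critical point:}
In a chart, the function in \eqref{eq:intro} is
$y^j(c_j-\eta_j)+\beta(x,y,c,0)$. The equations for a critical point
$(y,c)=(Y,C)$, with $x$ and $\eta$ as parameters, are
\begin{equation}\label{eq:fixed}
Y^j=-(\partial_{c_j}\beta)(x,Y,C,0),\qquad
C_j=\eta_j-(\partial_{y^j}\beta)(x,Y,C,0).
\end{equation}
The unknowns $Y^j$ and $C_j-\eta_j$ are local elements of $\m\otimes A$ of
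degree $0$ and $1$. Since $\beta$ has coefficients in $\m$, changing $(Y,C)$
by terms in $\m^n$ changes the right hand sides by terms in $\m^{n+1}$. So
\eqref{eq:fixed} has exactly one solution, and iteration finds it in finitely
many steps. Substitution gives a morphism of graded $R$-algebras
\[
\phi\colon R\otimes B\to R\otimes A,\qquad \phi(f):=f(x,Y,C,0),
\]
which annihilates $I$. In terms of $\phi$, the equations \eqref{eq:fixed} say
\begin{equation}\label{eq:crit}
\phi(\partial_{c_j}\Theta)=0,\qquad \phi(\partial_{y^j}\Theta)=\eta_j .
\end{equation}
The precise meaning of \eqref{eq:intro} is
\begin{equation}\label{eq:F}
F(\beta):=\phi(\Theta)-Y^j\eta_j=Y^j(C_j-\eta_j)+\phi(\beta).
\end{equation}
Under a change of chart $\partial_c$ transforms like $y$, and $\partial_y$
like $c$ and $\eta$. Thus \eqref{eq:fixed} and the pairing $y^j\eta_j$ are
invariant, and by uniqueness $\phi$ and $F(\beta)$ are globally defined. The
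construction is natural in $R$, so by Lemma \ref{l:points} it defines a family
$(F^k)$ of degree $0$. Neither $\Pi$, nor the bracket, nor the choice of
$\Omega$ enters \eqref{eq:fixed} or the last expression in \eqref{eq:F}.

\step{Step 2) derivatives of the critical value:}
Let $\partial$ be one of $\partial_{x^a}$, $\partial_{\eta_j}$. The chain rule
gives
\begin{align*}
\partial F(\beta)={}&\partial(x^a)\,\phi(\partial_{x^a}\Theta)-Y^j\partial(\eta_j)\\
&+\partial(Y^j)\bigl(\phi(\partial_{y^j}\Theta)-\eta_j\bigr)
+\partial(C_j)\,\phi(\partial_{c_j}\Theta),
\end{align*}
and the second line vanishes by \eqref{eq:crit}. Hence
\begin{equation}\label{eq:envelope}
\partial_{x^a}F(\beta)=\phi(\partial_{x^a}\Theta),\qquad
\partial_{\eta_j}F(\beta)=-Y^j .
\end{equation}
Next replace $\beta$ by $\beta+\eps\gamma$ with $\gamma\in(\m\otimes B)^2$. By
uniqueness, $Y$ and $C$ change by multiples $Y'$ and $C'$ of $\eps$. Since
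$\eps^2=0$, the value \eqref{eq:F} changes by
\[
\eps\,\phi(\gamma)+Y'^j\bigl(\phi(\partial_{y^j}\Theta)-\eta_j\bigr)
+C'_j\,\phi(\partial_{c_j}\Theta).
\]
Using \eqref{eq:crit} again, we obtain
\begin{equation}\label{eq:variation}
F(\beta+\eps\gamma)=F(\beta)+\eps\,\phi(\gamma).
\end{equation}

\step{Step 3) the morphism identity:}
Apply $\phi$ to
\[
Q_B(\beta)=\tfrac12\sum_{u,v}(\partial_u\Theta)\,[u,v]\,(\partial_v\Theta).
\]
The terms in which $u$ or $v$ is a ghost vanish by \eqref{eq:crit}. Of the
others, those in which $u$ or $v$ is a ghost momentum vanish by
\eqref{eq:negative}. By \eqref{eq:BFV} we are left with
\[
\phi\bigl(Q_B(\beta)\bigr)
=\tfrac12\,\Pi^{\rho\sigma}(x,Y)\,\phi(\partial_{z^\rho}\Theta)\,
\phi(\partial_{z^\sigma}\Theta)
=\Pi\bigl(x,Y;\,\phi(\partial_x\Theta),\phi(\partial_y\Theta)\bigr).
\]
Put $\alpha:=F(\beta)$. By \eqref{eq:envelope} and \eqref{eq:crit} we have
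$Y=-\partial_\eta\alpha$, $\phi(\partial_x\Theta)=\partial_x\alpha$ and
$\phi(\partial_y\Theta)=\eta$. Lemma \ref{l:QA} now gives
\[
\phi\bigl(Q_B(\beta)\bigr)=Q_A\bigl(F(\beta)\bigr).
\]
Together with \eqref{eq:variation} for $\gamma=Q_B(\beta)$, this is
\eqref{eq:morphism}. So $F$ is an $L_\infty$-morphism.

\step{Step 4) the linear part:}
If $\m^2=0$, then \eqref{eq:F} reduces to $F(\beta)=i^*\beta$. Hence
$F^1=i^*$, and $i^*$ is a chain map by Step 3. It is surjective, so it remains
to show that its kernel $(K,D)$ is acyclic. Consider the null-homotopic chain
map
\[
T:=D\kappa+\kappa D=N+(D'\kappa+\kappa D')\colon K\to K .
\]
By Lemma \ref{l:Koszul}, $N$ is invertible on $K$ and $N^{-1}(T-N)$ strictly
raises the ghost degree, hence is nilpotent. So $T$ is invertible. A complex
with a null-homotopic automorphism is acyclic.
\end{proof}

The components of $F$ can be read off by iterating \eqref{eq:fixed}. For
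instance,
\[
F(\beta)=i^*\bigl(\beta-\partial_{c_j}\beta\;\partial_{y^j}\beta\bigr)+O(\beta^3).
\]

\subsection{Homotopy Transfer}\label{s:transfer}

The proof in \cite{Schaetz} gives a morphism from $A$ to $B$, and shows that
the structure transferred from $B$ to $A$ is equal to the strong homotopy Lie
algebroid. Both statements follow from Theorem \ref{thm:main}.

Define $p^*\colon A\to B$ by $p^*a:=a(x,c)$, so that $B=p^*A\oplus K$, and put
$h:=N^{-1}\kappa$. This is the homotopy used in \cite{Schaetz}. It preserves
the ghost degree and takes values in $I$. The operators $\delta$ and $\kappa$
square to zero, commute with $N$ and vanish on $p^*A$. Therefore
\begin{equation}\label{eq:contraction}
\delta h+h\delta=id-p^*i^*,\qquad h^2=0,\qquad hp^*=0,\qquad i^*h=0 .
\end{equation}
For a point $\alpha$ of $A$ consider the equation
\begin{equation}\label{eq:tree}
\beta=p^*\alpha-h\bigl(D'\beta+\tfrac12[\beta,\beta]\bigr).
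\end{equation}
By Lemma \ref{l:Koszul}, $id+hD'$ is invertible. As $\m$ is nilpotent,
\eqref{eq:tree} has a unique solution $\beta=\Lambda(\alpha)$ among the points
of $B$, and it is natural in $R$. Equation \eqref{eq:tree} is the recursive
form of homotopy transfer: iterating it produces the sums over trees in
\cite[subsection 2.3]{Schaetz}. The generating series of the
\textsf{transferred structure} is
$i^*(D'\beta+\frac12[\beta,\beta])=i^*Q_B(\Lambda(\alpha))$.

\begin{Proposition}\label{prop:transfer}
The transferred structure on $A$ is the strong homotopy Lie algebroid of $S$,
i.e.\ $i^*Q_B(\Lambda(\alpha))=Q_A(\alpha)$. Moreover
$\Lambda\colon A\leadsto B$ is an $L_\infty$ quasi-isomorphism with
$F\circ\Lambda=id$.
\end{Proposition}

\begin{proof}
We use Kuranishi's method of gauge fixing (compare \cite{Getzler}). Call a
point $\beta$ of $B$ \textsf{gauge-fixed} if $h\beta=0$ and $hQ_B(\beta)=0$.
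If $h\beta=0$, then \eqref{eq:contraction} gives
\[
\beta-p^*i^*\beta+h\bigl(D'\beta+\tfrac12[\beta,\beta]\bigr)=hQ_B(\beta).
\]
Also, a solution of \eqref{eq:tree} satisfies $h\beta=0$ and
$i^*\beta=\alpha$. Hence the gauge-fixed points are exactly the points
$\Lambda(\alpha)$.

Let $\beta=\Lambda(\alpha)$. Then $\beta\equiv p^*\alpha$, which does not
depend on $y$. So $C=\eta$ in \eqref{eq:fixed}, and \eqref{eq:F} gives
$F(\beta)=\alpha$. Thus $F\circ\Lambda=id$.

Now put $\beta':=\beta+\eps Q_B(\beta)$. The Jacobi identity
$[[\Theta,\Theta],\Theta]=0$ for $\Theta=\Omega+\beta$ shows that
$Q_B(\beta')=Q_B(\beta)$. Hence $\beta'$ is gauge-fixed too, and so
$\beta'=\Lambda(F(\beta'))$. By Theorem \ref{thm:main} this reads
\[
\Lambda(\alpha)+\eps Q_B\bigl(\Lambda(\alpha)\bigr)
=\Lambda\bigl(\alpha+\eps Q_A(\alpha)\bigr).
\]
Therefore $\Lambda$ is an $L_\infty$-morphism, and it is a quasi-isomorphism
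because $F^1\Lambda^1=id$. Applying $i^*$ to the last equation gives
$i^*Q_B(\Lambda(\alpha))=Q_A(\alpha)$.
\end{proof}

\section{Deformations of the Submanifold}\label{s:def}

The morphism $F$ has a direct geometric meaning when $R$ is concentrated in
degree $0$. In this case
\[
(\Omega+\beta)|_{b=0}=\bigl(y^j+\beta^j(x,y)\bigr)c_j
\]
is a formal deformation of the tautological section of $\mathcal E$. The first
equation in \eqref{eq:fixed} says that $y=Y(x)$ is its zero locus. So
$\phi(\Omega+\beta)=0$ and $F(\beta)=-Y^j\eta_j$. In other words, $F(\beta)$
is the section of $E$ whose negative has the zero locus as its graph.

The passage from a deformed charge to its zero locus is also the basis of the
description of non-formal coisotropic deformations in
\cite[subsection 5.2]{Schaetz}. That is a separate result, which we do not
reprove. The discussion above shows that the formal version of this map,
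extended to graded parameters, is itself the quasi-isomorphism.

\appendix
\section{Details on generating Series}

\begin{proof}[Proof of Lemma \ref{l:points}]
(1) Let $V'\subset V$ be a finite dimensional graded subspace with homogeneous
basis $e_1,\dots,e_n$. Let $R_q$ be the free graded commutative algebra on
generators $t_l$ of degree $1-|e_l|$, modulo all products of more than $q$
generators. Every point of $V'$ is the image of $u:=\sum_lt_le_l$ under a
morphism $R_q\to R$ with $q$ large. So a natural map is determined on $V'$ by
its values at $u$ for all $q$. These values form a power series in the $t_l$
with coefficients in $W$, of total degree $1+d$ and without constant term. In
characteristic zero such a series equals $\sum_k\frac1{k!}f^k(u,\dots,u)$ for
a unique family $(f^k)$ on $V'$. By uniqueness these families are compatible
with enlarging $V'$, and every point of $V$ is a point of some $V'$.

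(2) Let $\hat Q_V$ and $\hat Q_W$ be the coderivations, and let $\hat F$ be
the coalgebra map determined by $F$. For a point $v$, the element
$e^v\in R\otimes S(V[1])$ satisfies
\[
\hat F(e^v)=e^{F(v)},\qquad (id+\eps\hat Q_V)(e^v)=e^{v+\eps Q_V(v)} .
\]
Hence the two sides of \eqref{eq:morphism} are the components in $W[1]$ of
$\hat F(id+\eps\hat Q_V)e^v$ and of $(id+\eps\hat Q_W)\hat Fe^v$. By (1) they
agree for all points if and only if the component of
$\hat F\hat Q_V-\hat Q_W\hat F$ in $W[1]$ vanishes. This operator is a
coderivation along $\hat F$, so it is determined by that component.
\end{proof}

\end{document}
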